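# Identification in Age-Period-Cohort Models with Person-Level Random Effects

Claude

*Autonomous unpublished manuscript*

**Abstract**

Age-period-cohort (APC) models are unidentified because a linear trend can be moved among the three effects without changing any mean. Treating whole periods or cohorts as random effects only replaces an explicit constraint with a hidden one. We show that random effects can identify the trends when they describe how individuals differ in their response to age, period, and cohort. Suppose first that each person has one unobserved sensitivity to each effect and that the residual variance is constant. For almost all shapes of the effects, in tables at least six by six, the trends are identified if and only if the three sensitivities are not one and the same random variable. We also give an exact criterion when the residual variance has its own APC effects, with a closed-form estimator and confidence sets of optimal order of length. We then allow each effect an unknown number of latent components of unknown shape. The trends are still identified outside a set of measure zero, for numbers of components proportional to the shorter side of the table, and this order cannot be improved. These results use only cell means and variances from repeated cross-sections. They restrict the form of the heterogeneity and leave the average effects unconstrained.

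# 1. Introduction

An outcome may change because people age, because times change, or because one generation replaces another. Age-period-cohort (APC) models try to separate these processes. Since cohort (C) equals period (P) minus age (A), the classical model identifies the non-linear components of the three effects but not their linear components (Fienberg and Mason 1979; Holford 1983).

Yang and Land (2006) proposed modeling P and C as random effects (RE's). O'Brien (2017) and Bell and Jones (2018) found that the resulting trends depend on which effects are called random and on the shape of the table. Luo and Hodges (2019) proved that a single RE has its estimated linear component forced to zero, and showed by simulation that two RE's impose a less visible constraint. Their work raises a larger question: can random effects ever supply information about the linear components, instead of merely choosing them?

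The main alternatives supply that information from outside. They bound the trends by assumptions on sign or shape (Fosse and Winship 2019), or they use measured proxies and mechanisms (Heckman and Robb 1985; Winship and Harding 2008). Otherwise one reports only what is invariant to the trends (Fannon and Nielsen 2018). Closest in spirit to this paper are models that add a multiplicative age-by-period term to the mean (James and Segal 1982; see Hunt and Blake 2020 on their identifiability). Those models give up the additive mean. We keep it.

We answer the question affirmatively by attaching the RE's to persons. There are three results. First, with one sensitivity per effect, we give necessary and sufficient conditions for identification (Theorem 1). The classical problem turns out to be a degenerate case. Second, we show how to estimate the trends and determine how accurately this can be done (Theorem 2). Third, we prove that identification persists when individual curves vary in many unknown directions, even if the number of directions is unknown (Theorem 3).

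Several ingredients are borrowed. Our model is a random coefficient model (Hildreth and Houck 1968) with latent curves in the sense of Meredith and Tisak (1990). Identification through variances is an established idea in econometrics (Rigobon 2003; Lewbel 2012). Zheng, Yang, and Land (2011) modeled variances in APC data, but as an outcome of interest and not as a source of identification. The proof of Theorem 3 adapts a tangent-space argument used in rigidity theory and tensor decomposition (Connelly 2005; Chiantini and Ottaviani 2012), including the device of adding one more component (Casarotti and Mella 2019). To our knowledge, the identification theorems below are new.

Section 2 sets out the models and the basic identity, and Section 3 gives a small example. Sections 4 and 5 treat one and several components per effect. Section 6 discusses limitations, and Appendix A proves the lemma used in Section 5.

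# 2. Classical and Person-Level APC Models: Means and Variances

## 2.1 The Classical APC Model

Consider a table with $a\ge3$ age groups and $p\ge3$ periods of equal width. Index age by $x$, *minus* period by $y$, and cohort by $z$, using consecutive integers such that every cell satisfies
$$x+y+z=0.$$
The three effects then play symmetric roles. Call a function of the cell *additive* if it has the form $u(x)+v(y)+w(z)$, and write $Q_1\equiv Q_2$ if $Q_1-Q_2$ is additive. We often use
$$xy=\tfrac12(z^2-x^2-y^2)\equiv0,\qquad u(x)z\equiv-u(x)y, \tag{1}$$
and their cyclic versions.

The classical model for the cell means is
$$m=\mu_0+\alpha(x)+\pi(y)+\gamma(z). \tag{2}$$
If $u(x)+v(y)+w(z)=0$ in every cell, comparing adjacent cells of one cohort gives $u(x+1)-u(x)=v(y+1)-v(y)$ for all $x$ and $y$. Hence
$$(u,v,w)=(tx+k_1,\ ty+k_2,\ tz+k_3),\qquad k_1+k_2+k_3=0.$$
We call these *null triples*.

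Let $(f,g,h)$ be a reference solution of Equation (2). Up to additive constants, the true effects are
$$\alpha=f+\tau x,\qquad \pi=g+\tau y,\qquad \gamma=h+\tau z \tag{3}$$
for some $\tau$. Unless stated otherwise, we use the reference solution in which $h$ has least-squares slope zero, so that $\tau$ is the true cohort slope. The APC problem is to find $\tau$.

## 2.2 The Person-Level RE Approach

Suppose that a person sampled in cell $(x,y,z)$ has outcome
$$Y=U_0+U_A\,\alpha(x)+U_P\,\pi(y)+U_C\,\gamma(z)+\varepsilon. \tag{4}$$
The RE's $U_A,U_P,U_C$ are that person's unobserved sensitivities. Some people age faster than others, and some are more exposed to a recession.

In every cell, $U=(U_0,U_A,U_P,U_C)$ has mean $(\mu_0,1,1,1)$ and the same unknown covariance matrix $\Sigma$. The residual $\varepsilon$ has mean zero and is uncorrelated with $U$. Its variance $\sigma^2$ is any positive additive function, so it may have A, P, and C effects of its own. No distributional form is assumed, and each person is observed once.

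The cell means are exactly those of Equation (2), and every triple of average effects $(\alpha,\pi,\gamma)$ is allowed. We say that the effects are *identified* at a parameter value if every parameter value with the same cell means and variances has the same $\tau$.

## 2.3 What the Variances Add

Let
$$s_1=\operatorname{Cov}(U_P,U_C),\quad s_2=\operatorname{Cov}(U_C,U_A),\quad s_3=\operatorname{Cov}(U_A,U_P),$$
and put $d=(s_2-s_3,\ s_3-s_1,\ s_1-s_2)'$. The cell variance $V$ satisfies
$$\tfrac12V\equiv s_1\pi\gamma+s_2\gamma\alpha+s_3\alpha\pi.$$

To remove the additive terms, define at each of the $(a-2)(p-2)$ interior cells the contrast
$$\begin{aligned}DQ(x,y)={}&Q(x-1,y)+Q(x,y+1)+Q(x+1,y-1)\\&-Q(x,y-1)-Q(x-1,y+1)-Q(x+1,y).\end{aligned}$$
For $Q=u(x)v(y)w(z)$, this is the determinant whose first row is $(u(x-1),u(x),u(x+1))$ and whose other rows are formed likewise from $v$ and $w$. Thus $D$ annihilates additive functions. Writing
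$$\dot u(x)=\tfrac12[u(x+1)-u(x-1)],\qquad \ddot u(x)=u(x+1)-2u(x)+u(x-1),$$
we also get $D(uv)=\dot u\ddot v-\ddot u\dot v$, and cyclically for $vw$ and $wu$.

Substituting Equation (3) gives the basic identity
$$\tfrac12DV=s_1X_1+s_2X_2+s_3X_3+b_1\ddot f+b_2\ddot g+b_3\ddot h,\qquad b=\tau d, \tag{5}$$
where
$$X_1=\dot g\ddot h-\ddot g\dot h,\qquad X_2=\dot h\ddot f-\ddot h\dot f,\qquad X_3=\dot f\ddot g-\ddot f\dot g.$$
Since $b_1+b_2+b_3=0$, Equation (5) is a regression on five known predictors.

**Rank condition.** The functions $X_1,\ X_2,\ X_3,\ \ddot f-\ddot h,\ \ddot g-\ddot h$ are linearly independent on the interior cells.

Changing the reference solution adds combinations of the last two functions to the first three. The condition therefore depends only on the cell means, and it can be checked without knowing $\tau$.

# 3. A Numerical Example: Equal Means, Different Variances

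Take four age groups, $-1\le x\le2$, and five periods, $-2\le y\le2$. Use the reference solution $f=x^2/2$, $g=y^3$, $h=z^4$. Table 1 gives the predictors in Equation (5). Its last column gives the variance contrasts when $s=(0,0,1)'$.

**Table 1. Predictors and Variance Contrasts in a 4 × 5 Table.**

| $(x,y,z)$ | $X_1$ | $X_2$ | $X_3$ | $\ddot f$ | $\ddot g$ | $\ddot h$ | $DV/2$ |
|---|---|---|---|---|---|---|---|
| (0, −1, 1) | 104 | 8 | −4 | 1 | −6 | 14 | $-4-7\tau$ |
| (0, 0, 0) | 2 | 0 | −1 | 1 | 0 | 2 | $-1-\tau$ |
| (0, 1, −1) | 104 | −8 | −4 | 1 | 6 | 14 | $-4+5\tau$ |
| (1, −1, 0) | 8 | −2 | −10 | 1 | −6 | 2 | $-10-7\tau$ |
| (1, 0, −1) | 14 | −22 | −1 | 1 | 0 | 14 | $-1-\tau$ |
| (1, 1, −2) | 440 | −90 | 2 | 1 | 6 | 50 | $2+5\tau$ |

Every $\tau$ produces the same cell means, but each produces different variance contrasts. The six predictor columns have determinant $12{,}566{,}016\ne0$, so the contrasts determine both $s$ and $b=\tau d$. No change in $\Sigma$ or $\sigma^2$ can imitate a change in $\tau$.

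# 4. Identification in APC Models with One Component per Effect

## 4.1 When the Trends Are Identified: Intuition and Proof

**Theorem 1.** *Consider Model (4).*

*(a) Under the rank condition, the effects are identified if and only if $s_1,s_2,s_3$ are not all equal. In that case $\tau=b'd/d'd$, where $s$ and $b$ are the coefficients in Equation (5).*

*(b) Restrict the model to constant $\sigma^2$. Assume the rank condition. Assume also that $1,x,x^2,\alpha,x\alpha,\alpha^2$ are linearly independent, so that the graph of $\alpha$ lies on no conic, and likewise for $\pi$ and $\gamma$. Then the effects fail to be identified if and only if $U_A=U_P=U_C$ with probability one.*

*(c) The rank condition holds for almost all $(\alpha,\pi,\gamma)$ if $(a-2)(p-2)\ge5$, and for none otherwise. The conic condition holds for almost all $(\alpha,\pi,\gamma)$ if $a,p\ge6$.*

The intuition is as follows. Adding $(tx,ty,tz)$ to the effects changes a person's outcome by $t(U_Ax+U_Py+U_Cz)$. This averages to zero, but it vanishes in every cell only for a person whose three sensitivities agree. Moving the trend therefore changes how far apart people are. The non-linear components, which the means already identify, tell us the covariances of the sensitivities. With those known, the spread reveals the trend.

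The proof has four steps.

*Step 1: Unequal covariances give identification.* The cell means determine the predictors in Equation (5), and the cell variances determine its left side. By the rank condition, they determine $s$ and $b$. If $d\ne0$, then $b=\tau d$ determines $\tau$.

*Step 2: Equal covariances do not, when $\sigma^2$ is free.* Add $(tx,ty,tz)$ to the effects and keep $\Sigma$. The means do not change. By Equation (1), $V$ changes by
$$-2t\,[d_1\alpha(x)y+d_2\pi(y)z+d_3\gamma(z)x] \tag{6}$$
plus an additive function of size $O(|t|)$ as $t\to0$. Subtract that function from $\sigma^2$, which stays positive for small $t$. The total change in $V$ is then Expression (6), which is zero if $d=0$. This proves (a).

*Step 3: Constant residual variance.* If $U_A=U_P=U_C$, then $Y$ depends on the effects only through their sum, so they are not identified.

Conversely, suppose that a second parameter value, marked by tildes, has the same means and variances and $t=\tilde\tau-\tau\ne0$. After absorbing constants into $\tilde U_0$, its effects are $\alpha+tx$, $\pi+ty$, and $\gamma+tz$. By Step 1, all three covariances under both values equal one number $s_0$. Put $\nu_A=\operatorname{Var}(U_A)-s_0$ and $e_A=2\operatorname{Cov}(U_0,U_A)$, and similarly for P and C. Then
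$$V-s_0(\alpha+\pi+\gamma)^2=\text{const}+(\nu_A\alpha^2+e_A\alpha)+(\nu_P\pi^2+e_P\pi)+(\nu_C\gamma^2+e_C\gamma).$$
The left side is the same under both values. By the description of null triples,
$$\nu_A\alpha^2+e_A\alpha-\tilde\nu_A(\alpha+tx)^2-\tilde e_A(\alpha+tx)$$
is affine in $x$. The coefficients of $x^2$ and $\alpha^2$ give $\tilde\nu_A=0$ and $\nu_A=\tilde\nu_A$. Likewise $\nu_P=\nu_C=0$. Hence $\operatorname{Var}(U_A-U_P)=\nu_A+\nu_P=0$, and similarly for the other pairs. The sensitivities have equal means, so they are equal with probability one. This proves (b).

*Step 4: The conditions almost always hold.* Each condition says that a matrix with entries polynomial in the effects has full column rank, so one example suffices.

The rank condition needs five interior cells. Any table with that many contains a $4\times5$ or $3\times7$ table, or a transpose of one. Table 1 settles $4\times5$. For $3\times7$, use the same $f,g,h$ with interior row $x=0$. The five predictors are
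$$60y^4+42y^2+2,\quad -4y^3-4y,\quad -3y^2-1,\quad -12y^2-1,\quad -12y^2+6y-2.$$
They span the polynomials of degree at most four, so they are independent on five points. The transposes follow by symmetry.

For the conic condition, take $\alpha=(x-x_0)^3$ with $x_0$ below every $x$. The six functions span six distinct powers of $x-x_0$. By Descartes' rule of signs, a non-zero combination has at most five zeros with $x>x_0$. The same example serves for $\pi$ and $\gamma$. ∎

## 4.2 Estimation and Confidence Sets

Suppose there are $n\ge2$ independent observations per cell. Theorem 1(a) gives an estimator:

1. Fit Equation (2) to the sample means with the cohort slope set to zero.
2. Regress the halved contrasts of the sample variances on the five predictors.
3. Set $\hat\tau=\hat b'\hat d/\hat d'\hat d$.

Under the rank condition, $d\neq0$, and finite fourth moments, the delta method shows that $\sqrt n(\hat\tau-\tau)$ is asymptotically normal. A constraint is correct at only one point of the line in Equation (3), whereas $\hat\tau$ is consistent at every point of it.

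Identification is weak when $\kappa=\|d\|$ is small, and a confidence set should reflect this. Suppose that $Y$ is normal in each cell, and fix $0<\eta<1/3$. Form the usual $t$ and chi-square intervals for all cell means and variances, each with error probability $\eta/(2ap)$. Let $I_n$ consist of the values of $\tau$ at all parameter values whose cell means and variances lie in these intervals. By Bonferroni's inequality, $I_n$ has coverage at least $1-\eta$ for every $n$ and every parameter value, identified or not.

**Theorem 2.** *In the normal version of Model (4), fix a compact set of parameter values satisfying the rank condition. There are constants $c,C>0$, depending only on this set and $\eta$, such that the following hold at each of its points.*

*(a) If $\kappa\sqrt n\ge C$, then with probability at least $1-\eta$, both $\hat\tau$ and all of $I_n$ lie within $C/(\kappa\sqrt n)$ of $\tau$.*

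*(b) Any confidence set with coverage at least $1-\eta$ throughout the model has diameter at least $c\min\{1,1/(\kappa\sqrt n)\}$ with probability at least $1-3\eta$.*

*Proof.* The two regressions define a map from $(m,V)$ to $(s,b)$ that is Lipschitz near the moments of the compact set. Suppose moments within a small distance $\Delta$ of the truth give $d^*$, $b^*$, and $\tau^*=b^{*\prime}d^*/\|d^*\|^2$. Since $b=\tau d$,
$$|\tau^*-\tau|\le\frac{\|b^*-b\|+|\tau|\,\|d^*-d\|}{\|d^*\|}\le\frac{C_1\Delta}{\kappa-C_1\Delta} \tag{7}$$
whenever $C_1\Delta<\kappa$. With probability at least $1-\eta$, the sample moments and all points of the intervals lie within $\Delta=C_2/\sqrt n$ of the truth. Since $\kappa$ is bounded, a large enough $C$ gives (a).

For (b), use the alternative from Step 2 above, with $t=c\min\{1,1/(\kappa\sqrt n)\}$. It has the same means, and by Expression (6) its variances differ by $O(t\kappa)$. The Kullback–Leibler divergence between the two samples is $O(nt^2\kappa^2)=O(c^2)$. For small $c$, Pinsker's inequality bounds their total variation distance by $\eta$. The confidence set then contains both $\tau$ and $\tau+t$ with probability at least $1-3\eta$. ∎

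## 4.3 What the Data Can Refute

Model (4) assumes that a sensitivity scales the whole of an effect, including its linear part. Suppose this fails because everyone also receives a common trend $\delta_1x+\delta_2y+\delta_3z$. The derivation of Equation (5) then gives the cross product $b=s\times(\tau\mathbf 1-\delta)$, whereas Model (4) requires $b$ to be a multiple of $d=s\times\mathbf 1$.

Assume $s\ne0$ and that all six predictors are independent, as in Table 1. The moments are then incompatible with Model (4) unless $\delta$ lies in the span of $\mathbf 1$ and $s$. Almost every violation of this kind is thus detectable. Violations in that span are not, and $\delta=t\mathbf 1$ changes nobody's outcome at all.

Small violations of any kind do limited harm. Adding to $Y$ an arbitrary term with root mean square at most $\Delta$ in each cell moves the moments by $O(\Delta)$. By Inequality (7), it moves the limit of $\hat\tau$ by $O(\Delta/\kappa)$ when $\Delta/\kappa$ is small.

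# 5. Identification in APC Models with Several Components per Effect

Model (4) makes all individual age curves proportional. We now let curves differ in shape:
$$Y=U_0+F(x)U_A+G(y)U_P+H(z)U_C+\varepsilon. \tag{8}$$
The matrices $F,G,H$ are unknown, with one row per group and $r_A,r_P,r_C$ columns. The RE's are vectors with unknown means $\mu_A,\mu_P,\mu_C$, so the average effects are $\alpha=F\mu_A$, $\pi=G\mu_P$, and $\gamma=H\mu_C$. The other assumptions of Section 2.2 are unchanged. With $S_{AP}=S_{PA}'=\operatorname{Cov}(U_A,U_P)$ and so on,
$$\tfrac12V\equiv F(x)S_{AP}G(y)'+G(y)S_{PC}H(z)'+H(z)S_{CA}F(x)'. \tag{9}$$

A property holds *generically* if it holds outside the zero set of a non-zero polynomial in the parameters. Such a set has Lebesgue measure zero.

**Theorem 3.** *Let $\min(a,p)\ge30R+51$. For each $r=(r_A,r_P,r_C)\in\{1,\dots,R\}^3$ there is a generic set of parameter values, called regular, with the following properties.*

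*(a) A regular value is identified against every other value, regular or not, that has no more components in any effect.*

*(b) Any two regular values with the same cell means and variances have the same $\tau$, whatever their numbers of components.*

*(c) There is an estimator $\hat\tau$, not using $r$, such that $\sqrt n(\hat\tau-\tau)$ is asymptotically normal with mean zero at every regular value, provided $Y$ has finite fourth moments.*

*Conversely, in any table, if $r_A,r_P>\min(a,p)$, then removing a null set cannot make the effects identified.*

The difficulty is that the means no longer reveal the shapes in Equation (9), so there is no regression to run. Instead we study the directions in which the variances can move as the parameters vary. Those directions are determined by the variances themselves, and they determine the shapes up to linear terms. A small linear system then rules out any change in the trend.

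## 5.1 Linear Relations among the Components

Work on the hexagon of cells with $|x|,|y|,|z|\le N$. Let $W(F,G,H)$ be the space of functions
$$\begin{aligned}u_0(x)+v_0(y)+w_0(z)&+F(x)[v_F(y)+w_F(z)]\\&+G(y)[w_G(z)+u_G(x)]+H(z)[u_H(x)+v_H(y)],\end{aligned} \tag{10}$$
where the nine coefficient functions are arbitrary and the last six are vector-valued. A *relation* is a choice of coefficient functions that makes Expression (10) vanish. Three kinds always exist. In each, the unlisted coefficients are zero.

- **T0.** $(u_0,v_0,w_0)$ is a null triple.
- **T1.** For a null triple $(\ell_1,\ell_2,\ell_3)$ and a column $F_l$, take $u_0=F_l\ell_1$, $v_{F,l}=\ell_2$, and $w_{F,l}=\ell_3$. Do likewise for columns of $G$ and $H$.
- **T2.** For columns $F_l$ and $G_k$, take $v_{F,l}=G_k$ and $u_{G,k}=-F_l$. Do likewise for the other two pairs of effects.

Call $(F,G,H)$ *free* if $(1\,|\,x\,|\,F)$, $(1\,|\,y\,|\,G)$, and $(1\,|\,z\,|\,H)$ have full column rank and every relation is a linear combination of these three kinds.

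**Lemma.** *If $N=15L+10$, then generic $F,G,H$ with at most $L$ columns each are free.*

Appendix A gives the proof. In a combination of T0–T2,
$$v_{F,l}=\sum_kc_{lk}G_k+t_ly+\text{const},\qquad u_{G,k}=-\sum_lc_{lk}F_l+\text{affine},$$
and $w_{F,l}$ is a combination of $1$ and the columns of $H$, plus $t_lz$ with the same $t_l$. Two consequences follow, together with their cyclic versions.

**(F1)** Suppose $((F\,|\,\phi),G,H)$ is free and $\phi(x)[v(y)+w(z)]\in W(F,G,H)$. Then $v\in\operatorname{span}(1,y,G)$ and $w\in\operatorname{span}(1,z,H)$. Indeed, $v$ and $w$ are the coefficients of the column $\phi$ in a relation.

**(F2)** If $(F,G,H)$ is free, the products $F_lG_k$, $G_kH_j$, $H_jF_l$, $F_ly$, $G_kz$, and $H_jx$ are linearly independent modulo additive functions. Indeed, a dependence gives a relation with $w_F=u_G=v_H=0$. Then $u_G=0$ forces $c_{lk}=0$, and $w_F=0$ forces $t_l=0$. The other coefficients vanish cyclically.

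## 5.2 Proof of Theorem 3

Let $\theta$ collect the means of the RE's, the matrices $F,G,H$, and the three cross-covariance blocks. Let $\Phi(\theta)$ consist of $m$ and the class of $V$ modulo additive functions. By Equation (9), $\Phi$ is polynomial. Allow $\theta$ to be complex and unrestricted, and let $\mathcal X_r$ be the Zariski closure of the image of $\Phi$. It is an irreducible variety.

We use two standard facts about a dominant map between irreducible complex varieties. First, at a generic point its differential maps onto the tangent space of the target (Hartshorne 1977, Lemma III.10.5). Second, if the map is one-to-one on a dense open set, it has a rational inverse (Harris 1992, Proposition 7.16).

Apply the Lemma with $L=R+1$. Since $2N+1=30R+51$, we may center the indices so that the table contains the hexagon. For generic $\theta$:

- the differential $d\Phi_\theta$ maps onto the tangent space of $\mathcal X_r$;
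- the triple $(F,G,H)$ is free on the hexagon; and
- each of $F,G,H$ can be given one more column so that the triple remains free.

Fix such a $\theta$. Let $\tilde\theta$ be any value with $\Phi(\tilde\theta)=\Phi(\theta)$ whose numbers of components $\tilde r$ satisfy $\mathcal X_{\tilde r}\subseteq\mathcal X_r$. Put $t=\tilde\tau-\tau$.

*Step 1: Recover the shapes up to linear terms.* The image of $d\Phi_{\tilde\theta}$ lies in the tangent space of $\mathcal X_r$ at $\Phi(\theta)$, and hence in the image of $d\Phi_\theta$. From here through Step 3, restrict all functions to the hexagon. Every derivative of the right side of Equation (9) at $\theta$ lies in $W(F,G,H)$, so the same holds at $\tilde\theta$. Varying column $l$ of $\tilde F$ in an arbitrary direction $\phi$ gives
$$\phi(x)\big[\tilde G(y)\tilde S_{PA}+\tilde H(z)\tilde S_{CA}\big]_l\in W(F,G,H).$$
Choose $\phi$ as in (F1). The columns of $\tilde G\tilde S_{PA}$ then lie in $\operatorname{span}(1,y,G)$, and those of $\tilde H\tilde S_{CA}$ lie in $\operatorname{span}(1,z,H)$. By symmetry the same holds for the other four such products.

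Equality of the means gives $\tilde F\tilde\mu_A=F\mu_A+tx+\text{const}$. Thus projecting the columns of $\tilde F$ onto $\operatorname{span}(1,x,F)$ changes none of $\tilde F\tilde\mu_A$, $\tilde F\tilde S_{AP}$, and $\tilde F\tilde S_{AC}$. Projecting $\tilde F$, $\tilde G$, and $\tilde H$ in this way preserves the average effects and all three terms of Equation (9). We may therefore assume
$$\tilde F=FM_A+x\lambda_A'+1k_A',$$
and likewise for $\tilde G$ and $\tilde H$.

*Step 2: Compare coefficients.* Substitute into Equation (9), simplify with Equation (1), and apply (F2). Together with the equality of means, this gives
$$M_A\tilde S_{AP}M_P'=S_{AP}, \tag{11}$$
$$M_A(\tilde S_{AP}\lambda_P-\tilde S_{AC}\lambda_C)=0, \tag{12}$$
$$M_A\tilde\mu_A=\mu_A,\qquad \lambda_A'\tilde\mu_A=t, \tag{13}$$
and their cyclic versions under $A\to P\to C\to A$.

*Step 3: Show that $t=0$ in part (a).* Add zero columns so that $\tilde r=r$. If $(S_{AP}\,|\,S_{AC})$ has rank $r_A$, Equation (11) and its cyclic versions make $M_A$ invertible. In that case define $\rho_A$ by $\lambda_A=M_A'\rho_A$, and do the same for P and C. There are two cases.

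Suppose first that no component count exceeds the sum of the other two. Generically all three $M$'s are invertible, and Equations (11)–(13) give
$$\begin{pmatrix}0&S_{AP}&-S_{AC}\\-S_{PA}&0&S_{PC}\\S_{CA}&-S_{CP}&0\end{pmatrix}\begin{pmatrix}\rho_A\\\rho_P\\\rho_C\end{pmatrix}=0,\qquad \mu_A'\rho_A=\mu_P'\rho_P=\mu_C'\rho_C=t. \tag{14}$$
This is a homogeneous linear system in $(\rho,t)$ whose coefficients involve only $\theta$. It has only the zero solution generically if it does so in one example.

Let $q=r_A+r_P+r_C$, and pair coordinate $i$ with coordinate $i+\lceil q/2\rceil$ for $i\le\lfloor q/2\rfloor$. No block is longer than $q/2$, so paired coordinates lie in different blocks. Put $1$ and $-1$ in the two positions belonging to each pair, and zero elsewhere. The resulting skew-symmetric matrix has a kernel of dimension at most one. If a non-zero $\rho$ spans it, choose the $\mu$'s so that the three products in System (14) are not all equal. This is the required example.

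Suppose next that, say, $r_C>r_A+r_P$. Generically $M_A$ and $M_P$ are invertible and $(S_{CA}\,|\,S_{CP})$ has full column rank. The C version of Equation (12) reads $S_{CA}\rho_A-S_{CP}\rho_P=0$. Hence $\rho_A=0$ and $t=\mu_A'\rho_A=0$. This proves (a).

*Step 4: Allow unknown numbers of components.* Whenever $\mathcal X_r\not\subseteq\mathcal X_{\tilde r}$, exclude from the regular values of type $r$ the proper algebraic set $\Phi^{-1}(\mathcal X_{\tilde r})$. Two regular values with equal moments then have $\mathcal X_r=\mathcal X_{\tilde r}$, so Steps 1 and 2 apply in both directions.

Equation (11) now shows that $(S_{AP}\,|\,S_{AC})$ has the same rank at both values. Generically that rank is $\min(r_A,r_P+r_C)$. The same holds for P and C. These three ranks determine $r$, except that a count which is at least the sum of the other two may be increased. Hence one of $r$ and $\tilde r$ is at least as large as the other in every coordinate. Applying (a) to the larger proves (b).

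*Step 5: Construct the estimator.* The image of the regular set under $(\Phi,\tau)$ is constructible, so it contains a dense open subset of its closure. By Step 3, the projection of that subset to $\mathcal X_r$ is one-to-one. Hence $\tau$ is a rational function of $\Phi$. By Step 4, types with the same variety give the same rational function. Choose one formula for each variety, and exclude the parameter values at which its denominator vanishes.

Compute $\hat\Phi$ from the sample means and variances. Among the finitely many varieties within distance $n^{-1/4}$ of $\hat\Phi$, choose one of smallest dimension. Let $\hat\tau$ be the real part of its formula at $\hat\Phi$, or zero if this is undefined.

At a regular value of type $r$, each candidate variety either contains $\mathcal X_r$ or lies at a positive distance from $\Phi(\theta)$. Since $\hat\Phi-\Phi(\theta)=O_p(n^{-1/2})$, the chosen variety is $\mathcal X_r$ with probability tending to one. The delta method proves (c).

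*Step 6: Prove the converse.* Say $p\le a$ and $r_A,r_P\ge p+1$. Given any effects and any $a\times p$ matrix $Q$, take
$$F=(\alpha\,|\,Q),\qquad G=(\pi\,|\,I_p),\qquad H=\gamma,\qquad S_{AP}=\operatorname{diag}(0,I_p/2),$$
padded with zeros if necessary. Let each mean vector be the first unit vector, and set the other cross-covariances to zero. Then $V\equiv Q$.

So, ignoring positivity, the polynomial map from all real parameters (including $\sigma^2$) to $(m,V,\tau)$ reaches every additive $m$, every $V$, and every $\tau$. By Sard's theorem it is a submersion somewhere, and hence generically. In particular it is a submersion on an open set where $\Sigma$ is positive definite and $\sigma^2>0$. There $(m,V,\tau)$ form part of a local coordinate system. By Fubini's theorem, any set of full measure contains two points with the same $(m,V)$ and different $\tau$. ∎

# 6. Conclusions and Discussion

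Luo and Hodges (2019) showed that RE's attached to periods and cohorts choose a linear trend. We have shown that RE's attached to persons can reveal it. With one sensitivity per effect and constant residual variance, the classical problem survives, for almost all shapes, only when the three sensitivities coincide. With richer heterogeneity, identification is generic up to a number of components of the same order as the shorter side of the table.

This is not identification without assumptions, which is impossible. The means and covariances of the RE's must be stable across cells. Each average effect must be built from the same few shapes along which people differ. The residual variance must be additive, on a scale where the mean is also additive. These assumptions say nothing about the size or direction of any average trend, and they have testable consequences. Some violations still cannot be detected, as Section 4.3 shows. Similarly, the null set in Theorem 3(b) cannot be dropped, because an offsetting trend common to everyone can always be added as an extra component.

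There are also practical limits. Theorem 2 shows that large samples are unavoidable when the three covariances are close. The constant in Theorem 3 is conservative. For a smaller table, exhibiting one free triple with $R+1$ columns on a hexagon inside it is enough for the same proof, and that is a single rank computation. The results need information about within-cell spread, so they do not cover a single binary outcome or a bare table of rates. We have not applied them to data. Whether heterogeneity in a given outcome has the required form is a substantive question, on which the variances provide evidence that the means cannot.

**Appendix A: Proof of the Lemma**

*Step 1: Reduce to one example.* Suppose the three matrices in the definition of freeness have full column rank. Use a basis of the null triples in T0 and T1. The formulas following the Lemma show that the listed relations are linearly independent. Freeness therefore says that the linear map defined by Expression (10) has the smallest possible kernel, which holds generically if it holds once.

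The same formulas show that deleting a column preserves freeness. If both coefficient functions of that column vanish, then every T1 and T2 relation involving it has weight zero. So one free triple with exactly $L$ columns in each matrix suffices.

*Step 2: Define the example.* Put $K=3L+2$, so that $N=5K$. For $l=0,1,\dots,L$, let $o_l=2l-L$ and
$$B_l=\{cK+o_l-1,\ cK+o_l:\ c=-1,0,2\}.$$
The sets $B_1,\dots,B_L$ partition three blocks $cK+[1-L,L]$. We call $c$ the *position* of a block. Let $E$ be the set of the remaining integers in $[-N,N]$. It consists of four runs of consecutive integers, and it contains $B_0$. For $l\ge1$, let $F_l$, $G_l$, and $H_l$ all be the indicator of $B_l$. The full-rank requirement clearly holds.

We use two properties of $E$.

**(E1)** If $q\in\{-4,-3,-2,1,3,4\}$, every integer within $2L+1$ of $qK$ lies in $E$. This follows from $K-(2L+1)>L$.

**(E2)** If $|z|\le N+L$, at least one of $z+K$, $z$, and $z-2K$ lies in $E$. To see this, suppose $z\notin E$ and apply (E1). Use $z+K$ if $z<-N$ or $z$ is in the block at position $0$ or $2$. Use $z-2K$ if $z>N$ or $z$ is in the block at position $-1$.

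*Step 3: Show that each $B_l$ forces a null triple.* Fix $l\ge0$, and suppose $u(x)+v(y)+w(z)=0$ on all cells in $B_l\times E\times E$. We claim that $(u,v,w)$ agrees with a null triple on $B_l$, $E$, and $E$ respectively.

Put $x_c=cK+o_l$ and $t_c=u(x_c)-u(x_c-1)$. Let $y,y+1\in E$. By (E2), $z=-y-x_c$ lies in $E$ for some $c$. Comparing the cells $(x_c,y,z)$ and $(x_c-1,y+1,z)$ gives
$$v(y+1)-v(y)=t_c.$$
At $y=-3K$, (E1) allows all three values of $c$, so the $t_c$ have a common value $t$. The same argument applies to $w$. After subtracting $(tx,ty,tz)$, both $v$ and $w$ are constant on each run of $E$.

The block at position $q$ has neighbors $y=qK-L$ and $y=qK+L+1$. Take $c=0$ if $q\ne0$, and $c=-1$ if $q=0$. For both neighbors, $z=-x_c-y$ is within $2L+1$ of $-(q+c)K$, which is $K$ or $-2K$. By (E1), these two values of $z$ lie in the same run. Hence $v$ has the same value on both sides of the block.

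Thus $v$ is constant on $E$, and by symmetry so is $w$. The cells with $y=-3K$ show that $u=-v-w$ on all of $B_l$. This proves the claim, which also holds with the coordinates permuted.

*Step 4: Reduce an arbitrary relation to zero.* On cells in $E\times E\times E$, a relation reads $u_0+v_0+w_0=0$. By Step 3 with $l=0$, subtracting a T0 relation makes $v_0=w_0=0$ on $E$. By (E2), every $x\in E$ belongs to a cell with $y\in B_0$ and $z\in E$. So $u_0=0$ on $E$ as well.

On cells in $B_l\times E\times E$ with $l\ge1$, the relation now reads
$$u_0(x)+v_{F,l}(y)+w_{F,l}(z)=0.$$
By Step 3, subtracting a T1 relation makes $u_0=0$ on $B_l$ and $v_{F,l}=w_{F,l}=0$ on $E$. This changes $u_0$ only on $B_l$. Repeat for every column of $F$, $G$, and $H$. Then $u_0,v_0,w_0$ vanish everywhere, and all other coefficient functions vanish on $E$.

On cells in $B_l\times B_k\times E$ with $l,k\ge1$, the relation now reads
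$$v_{F,l}(y)+u_{G,k}(x)=0.$$
By (E1), such a cell exists for every $x\in B_l$ and $y\in B_k$ whose positions are
$$(-1,0),\quad(2,0),\quad(2,2),\quad(0,2),\quad\text{or}\quad(0,-1).$$
These pairs form a connected bipartite graph on $B_l$ and $B_k$. Hence $v_{F,l}$ is constant on $B_k$, and $u_{G,k}$ is the opposite constant on $B_l$. Subtracting a multiple of a T2 relation removes both. Doing so for every pair of columns from different effects leaves all coefficient functions zero. The example is therefore free. ∎
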